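\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\wt}{\widetilde}
\newcommand{\Ths}{\Theta_\star}
\newcommand{\ks}{\kappa_\star}
\newcommand{\ua}{\underline{a}}
\newcommand{\oa}{\overline{a}}
\allowdisplaybreaks

\begin{document}
\title{A short proof of global solvability and stabilization\\
for a thermoacoustic system of Moore--Gibson--Thompson type}
\author{Claude}
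\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Neumann problem in a bounded interval for
\[
 \left\{\begin{array}{l}
 \tau u_{ttt}+\al u_{tt}=b\big(\gamma(\Theta)u_{xt}\big)_x+\big(\gamma(\Theta)u_x\big)_x,\\[1mm]
 \Theta_t=D\Theta_{xx}+b\gamma(\Theta)u_{xt}^2,
 \end{array}\right.
\]
a model for the heating of a standard linear solid by acoustic waves. Black and Winkler have shown
that if $\al b>\tau$, then small mechanical data and a nearly constant initial temperature lead to a
unique global strong solution which stabilizes exponentially. We give a short and self-contained
proof of their theorem. It rests on one linear energy inequality, used for both existence and
uniqueness, and on one scalar inequality $Y'+\kappa Y\le kY^3$ for Galerkin approximations.

The same argument removes the smallness condition on the derivatives of the initial temperature.
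These may be arbitrarily large if the mechanical data are correspondingly small.
\end{abstract}

\section{Introduction}

A sound wave in a viscoelastic solid loses part of its energy to heat. If the material is of Zener
type and its parameters are constant, then the displacement obeys the Moore--Gibson--Thompson equation
\begin{equation}\label{MGT}
 \tau u_{ttt}+\al u_{tt}=\widehat\gamma\Delta u_t+\gamma\Delta u .
\end{equation}
In bounded domains its energy decays exponentially when $\al\widehat\gamma>\tau\gamma$, while solutions
can grow under the reverse inequality (\cite{KLM,MMT,DP}). For semilinear versions of (\ref{MGT}), small
data give global solutions in the stable regime (\cite{KLP}), and large data may cause blow-up (\cite{NW}).

The heat thus produced acts back on the wave once the material parameters depend on the temperature
$\Theta$. Claes and Winkler derived a one-dimensional model for this feedback and proved local existence
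and uniqueness of strong solutions (\cite{CW}). Classical solvability is treated in \cite{FW}, and a local
theory for a model retaining the stress as an unknown in \cite{F}. For related couplings to the Pennes
equation we refer to \cite{BS1,BS2}. When viscosity and stiffness are proportional, one arrives at
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 \tau u_{ttt}+\al u_{tt}=b\big(\gamma(\Theta)u_{xt}\big)_x+\big(\gamma(\Theta)u_x\big)_x,
   & x\in\Om,\ t>0,\\[1mm]
 \Theta_t=D\Theta_{xx}+b\gamma(\Theta)u_{xt}^2, & x\in\Om,\ t>0,\\[1mm]
 u_x=\Theta_x=0, & x\in\pO,\ t>0,\\[1mm]
 (u,u_t,u_{tt},\Theta)(x,0)=(u_0,u_{0t},u_{0tt},\Theta_0)(x),\qquad & x\in\Om .
 \end{array}\right.
\end{equation}
The work closest to ours is that of Black and Winkler (\cite{BW}), who established global existence and
exponential stabilization for small data in (\ref{0}) whenever $\al b>\tau$. Their proof, the only one we
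know of, adds artificial diffusion to the mechanical part. It derives energy decay under pointwise
smallness hypotheses on $\Theta_x$, $\Theta_{xx}$ and $\Theta_t$, and then recovers these hypotheses
through semigroup estimates and a self-map argument. Uniqueness is taken from \cite{CW}.

\medskip\noindent
{\bf Main results.}\quad
Our purpose is to prove the theorem of \cite{BW} by a much shorter argument, which also yields somewhat
more. We write $W^{2,r}_N(\Om)$ for the space of all $\vp\in W^{2,r}(\Om)$ with $\vp_x=0$ on $\pO$, and
consider initial data such that
\begin{equation}\label{init}
 \left\{\begin{array}{l}
 u_0,u_{0t}\in W^{2,2}_N(\Om),\quad u_{0tt}\in W^{1,2}(\Om),\quad \io u_0=\io u_{0t}=\io u_{0tt}=0,\\[1mm]
 0\le\Theta_0\in W^{2,\infty}_N(\Om).
 \end{array}\right.
\end{equation}

\begin{theo}\label{main}
Let $\Om\subset\R$ be a bounded open interval, let $D,\tau,\al,b$ be positive with $\al b>\tau$, and let
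$\gamma\in C^2([0,\infty))$ be positive on $[0,\infty)$. For all $\Ths>0$ and $M>0$ there are positive
numbers $\nu$, $\ks$ and $C$, depending only on $\Om,D,\tau,\al,b,\gamma,\Ths$ and $M$, with the following
property. If (\ref{init}) holds and
\begin{equation}\label{small}
 \io u_{0xx}^2+\io (u_{0t})_{xx}^2+\io (u_{0tt})_x^2<\nu,\qquad
 \|\Theta_0\|_{L^\infty(\Om)}\le\Ths,\qquad \|\Theta_{0xx}\|_{L^2(\Om)}\le M,
\end{equation}
then (\ref{0}) has exactly one global strong solution $(u,\Theta)$ in the sense of Definition~\ref{def}.
This solution satisfies
\begin{equation}\label{decu}
 \io u_{xx}^2(\cdot,t)+\io u_{xxt}^2(\cdot,t)+\io u_{xtt}^2(\cdot,t)\le Ce^{-\ks t}
 \qquad\mbox{for all } t>0,
\end{equation}
and there is a constant $\Theta_\infty\ge0$ such that
\begin{equation}\label{decT}
 \|\Theta(\cdot,t)-\Theta_\infty\|_{L^\infty(\Om)}\le Ce^{-\ks t}\qquad\mbox{for all } t>0 .
\end{equation}
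Moreover, $\Theta_\infty>0$ unless $u_0$, $u_{0t}$, $u_{0tt}$ and $\Theta_0$ all vanish identically.
\end{theo}

\noindent
{\bf Remark.}\quad
i) In \cite[Theorem 1.1]{BW}, the last condition in (\ref{small}) is replaced by
$\|\Theta_{0x}\|_{L^\infty(\Om)}+\|\Theta_{0xx}\|_{L^\infty(\Om)}<\nu$. That theorem follows from
Theorem~\ref{main} on taking $M=|\Om|^{1/2}$ and replacing $\nu$ with $\min\{\nu,1\}$.

ii) The inequality $\Theta_\infty>0$ is stated in \cite{BW} without exception. The exception above is
unavoidable, since zero data produce the zero solution.

\medskip\noindent
{\bf Main ideas.}\quad
The right-hand side of the first equation in (\ref{0}) involves $u$ only through $u+bu_t$. This
combination is the classical unknown for (\ref{MGT}) (\cite{KLM,MMT}), and it leads to a short energy
estimate for a linear equation with variable coefficient (Lemma~\ref{lin}). The multiplier in that
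estimate is a special member of the family used in \cite{BW}. Applied to the difference of two solutions,
the estimate gives uniqueness. Applied to $u_x$, it concerns a functional $y$ which is equivalent to the
left-hand side of (\ref{decu}).

The main point is that the temperature needs no pointwise control of its derivatives by means of a
separate argument. Its effect on $y$ is bounded by a quantity that the heat equation dissipates: with
$h:=b\gamma(\Theta)u_{xt}^2$,
\[
 y'+\kappa y\le c\,\Big\{\io\Theta_{xxx}^2+\|h\|_{W^{1,2}(\Om)}^2\Big\}\,y
 \qquad\mbox{and}\qquad
 \frac{d}{dt}\io\Theta_{xx}^2+D\io\Theta_{xxx}^2\le\frac1D\|h\|_{W^{1,2}(\Om)}^2 .
\]
The usual integrating factor from Gronwall's lemma can therefore be replaced with a function of the
current state. For
\[
 Y:=y\cdot\exp\Big(\frac cD\io\Theta_{xx}^2\Big)
\]
the integrals of $\Theta_{xxx}^2$ cancel, and what remains is $Y'+\kappa Y\le kY^3$ (Lemma~\ref{weight}).

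Both inequalities hold for Galerkin approximations by cosine polynomials, so that no regularizing terms
have to be estimated. Galerkin schemes are standard for equations of this type (see e.g.\ \cite{KN,NW}).
None of the results cited above is used in the proofs.

\section{Solution concept and Galerkin approximation}

From now on $\Om=(0,\ell)$, and $D,\tau,\al,b,\gamma,\Ths$ and $M$ are as in Theorem~\ref{main}. We use the
notion of solution from \cite[Definition 2.1]{BW}, which goes back to \cite{CW}.

\begin{defi}\label{def}
Assume (\ref{init}). A pair $(u,\Theta)$ is a {\em global strong solution} of (\ref{0}) if
\[
 \left\{\begin{array}{l}
 u,u_t\in C^0([0,\infty);C^1(\bom))\cap L^\infty_{loc}([0,\infty);W^{2,2}_N(\Om)),\\[1mm]
 u_{tt}\in C^0(\bom\times[0,\infty))\cap L^\infty_{loc}([0,\infty);W^{1,2}(\Om)),\\[1mm]
 0\le\Theta\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty)),\qquad
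 \Theta_x,\Theta_t\in L^\infty_{loc}(\bom\times[0,\infty)),
 \end{array}\right.
\]
if $(u,u_t,\Theta)(\cdot,0)=(u_0,u_{0t},\Theta_0)$, if for all $\vp\in C_0^\infty(\bom\times[0,\infty))$
\begin{equation}\label{weak}
 -\tau\int_0^\infty\!\!\io u_{tt}\vp_t-\tau\io u_{0tt}\vp(\cdot,0)+\al\int_0^\infty\!\!\io u_{tt}\vp
 =-\int_0^\infty\!\!\io\gamma(\Theta)(u+bu_t)_x\vp_x ,
\end{equation}
and if the equation and the boundary condition for $\Theta$ in (\ref{0}) hold pointwise for $t>0$.
\end{defi}

The norms of $L^2(\Om)$, $L^\infty(\Om)$ and $W^{1,2}(\Om)$ are denoted by $\|\cdot\|$, $\|\cdot\|_\infty$
and $\|\cdot\|_{1,2}$. We recall that $W^{1,2}(\Om)$ embeds into $L^\infty(\Om)$, that multiplication is
continuous in $W^{1,2}(\Om)$, and that
\begin{equation}\label{P}
 \|\vp\|\le\sqrt\ell\,\|\vp\|_\infty\le\ell\,\|\vp_x\|
 \qquad\mbox{if $\vp\in W^{1,2}(\Om)$ has a zero in $\bom$.}
\end{equation}
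In particular, (\ref{P}) applies if $\vp=0$ on $\pO$ or if $\io\vp=0$.

By extending and cutting off $\gamma$, we fix a positive function $g\in C^2(\R)$ such that
\begin{equation}\label{g}
 g=\gamma\mbox{ on }[0,\Ths+1]\qquad\mbox{and}\qquad g=1\mbox{ outside a compact set.}
\end{equation}
For $n\in\N$, let $P_n$ be the orthogonal projection of $L^2(\Om)$ onto
$X_n:={\rm span}\{\cos\frac{j\pi x}{\ell}\ |\ 0\le j\le n\}$. If $\vp\in W^{1,2}(\Om)$, then $(P_n\vp)_x$ is
the $n$-th partial sum of the sine series of $\vp_x$. If $\vp\in W^{2,2}_N(\Om)$, then
$(P_n\vp)_{xx}=P_n\vp_{xx}$. Hence $P_n$ does not increase $\|\vp_x\|$ or $\|\vp_{xx}\|$ in these respective
cases, and $P_n\vp\to\vp$ in $W^{1,2}(\Om)$ for each $\vp\in W^{1,2}(\Om)$.

Given data as in (\ref{init}), we look for $X_n$-valued functions $u_n$ and $\Theta_n$ solving
\begin{equation}\label{gal}
 \left\{\begin{array}{l}
 \tau u_{nttt}+\al u_{ntt}=P_n\big[\big(g(\Theta_n)(u_n+bu_{nt})_x\big)_x\big],\\[1mm]
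 \Theta_{nt}=D\Theta_{nxx}+P_nh_n,\qquad\mbox{where } h_n:=bg(\Theta_n)u_{nxt}^2,\\[1mm]
 (u_n,u_{nt},u_{ntt},\Theta_n)(\cdot,0)=(P_nu_0,P_nu_{0t},P_nu_{0tt},P_n\Theta_0).
 \end{array}\right.
\end{equation}
This is a system of ordinary differential equations with a $C^1$ right-hand side. It has a solution on a
maximal interval $[0,T_n)$, and $T_n=\infty$ if $(u_n,u_{nt},u_{ntt},\Theta_n)$ stays bounded. The function
$m:=\io u_n$ solves $\tau m'''+\al m''=0$ with zero initial data. Integrating also the second equation, we
thus have
\begin{equation}\label{mass}
 \io u_n=0\qquad\mbox{and}\qquad\frac{d}{dt}\io\Theta_n=\io h_n\qquad\mbox{on }[0,T_n).
\end{equation}

\section{A linear energy inequality. Uniqueness}

The assumption $\al b>\tau$ enters through the positivity of $\mu:=\al-\frac\tau b$ in the following lemma.

\begin{lem}\label{lin}
Let $0<\ua\le\oa$. There are positive numbers $\delta$, $\kappa$ and $k_1$, depending only on
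$\ell,\tau,\al,b,\ua$ and $\oa$, with the following property. Let $T>0$, and let $V$ be a closed subspace of
$W^{1,2}(\Om)$ each element of which has a zero in $\bom$. Let $a:\bom\times[0,T]\to[\ua,\oa]$ be Lipschitz
continuous, and let $f\in L^\infty((0,T);L^2(\Om))$. Suppose that
$p\in W^{2,\infty}((0,T);V)\cap W^{3,\infty}((0,T);L^2(\Om))$ and $z:=p+bp_t$ satisfy, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{lineq}
 \io(\tau p_{ttt}+\al p_{tt})\vp+\io az_x\vp_x=\io f\vp\qquad\mbox{for all }\vp\in V.
\end{equation}
Then
\begin{equation}\label{y}
 y:=\frac\tau b\io z_t^2+\mu\io p_t^2+\io az_x^2
 +\delta\,\Big\{2\tau\io p_{tt}z-\tau\io p_t^2+\ua b\io p_x^2\Big\}
\end{equation}
is Lipschitz continuous on $[0,T]$, and with $E:=\|p_x\|^2+\|p_{xt}\|^2+\|p_{tt}\|^2$ we have
\begin{equation}\label{equiv}
 \frac{1}{k_1}E\le y\le k_1E\qquad\mbox{on }[0,T]
\end{equation}
and
\begin{equation}\label{yineq}
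 y'+2\kappa y\le k_1\|a_t\|_\infty\,y+k_1\|f\|\sqrt y\qquad\mbox{a.e.\ in }(0,T).
\end{equation}
\end{lem}

\proof
Let $F$ be the sum of the first three terms in (\ref{y}), and let $G:=2\tau\io p_{tt}z-\tau\io p_t^2$. As
$z\in W^{1,\infty}((0,T);V)\cap W^{2,\infty}((0,T);L^2(\Om))$, all the integrals in (\ref{y}) are Lipschitz
continuous in $t$ and obey the product rule, and both $z$ and $z_t$ are admissible in (\ref{lineq}).

Since $\tau p_{ttt}+\al p_{tt}=\frac\tau bz_{tt}+\mu p_{tt}$ and $z_t=p_t+bp_{tt}$, the choice $\vp=2z_t$ gives
\begin{equation}\label{id1}
 F'+2b\mu\|p_{tt}\|^2=\io a_tz_x^2+2\io fz_t .
\end{equation}
Since $G'=2\tau\io p_{ttt}z+2\tau b\|p_{tt}\|^2$, the choice $\vp=2z$ gives
\[
 G'+2\io az_x^2=2\tau b\|p_{tt}\|^2-2\al\io p_{tt}z+2\io fz .
\]
Here $2\al|\io p_{tt}z|\le\ua\|z_x\|^2+\frac{\al^2\ell^2}{\ua}\|p_{tt}\|^2$ by (\ref{P}) and Young's
inequality, and
\[
 \|z_x\|^2=\|p_x\|^2+b^2\|p_{xt}\|^2+b\frac{d}{dt}\|p_x\|^2 .
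\]
With $c_1:=2\tau b+\frac{\al^2\ell^2}{\ua}$ we therefore obtain
\begin{equation}\label{id2}
 \big(G+\ua b\|p_x\|^2\big)'+\ua\|p_x\|^2+\ua b^2\|p_{xt}\|^2\le c_1\|p_{tt}\|^2+2\io fz .
\end{equation}
By (\ref{P}) and the identity $bp_{tt}=z_t-p_t$, we have $|G|\le c_2F$ with some
$c_2=c_2(\ell,\tau,\al,b,\ua)>0$. We fix $\delta:=\min\{\frac{b\mu}{c_1},\frac1{2c_2}\}$. Then
$y=F+\delta G+\delta\ua b\|p_x\|^2$ is bounded above and below by positive multiples of $F+\|p_x\|^2$. The
same is true of $E$, because $bp_{tt}=z_t-p_t$, $bp_{xt}=z_x-p_x$ and $\|p_t\|\le\ell\|p_{xt}\|$. This proves
(\ref{equiv}). Adding $\delta$ times (\ref{id2}) to (\ref{id1}), we find that
\[
 y'+\min\{b\mu,\,\delta\ua,\,\delta\ua b^2\}\cdot E\le\|a_t\|_\infty\|z_x\|^2+2\|f\|\cdot\|z_t+\delta z\| .
\]
As $\|z_x\|^2$ and $\|z_t+\delta z\|^2$ are bounded by multiples of $y$, (\ref{yineq}) follows after
enlarging $k_1$.
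\qed

A first consequence is uniqueness. This is due to Claes and Winkler (\cite[Lemma 2.2]{CW}), and as in their
proof the gradient of the temperature difference is absorbed by diffusion.

\begin{lem}\label{uniq}
For any data satisfying (\ref{init}), the problem (\ref{0}) has at most one global strong solution.
\end{lem}

\proof
Let $(u,\Theta)$ and $(\wt u,\wt\Theta)$ be two such solutions, and fix $T>0$. The constants $c_i$ in this
proof may depend on both solutions and on $T$. The function $a:=\gamma(\Theta)$ is positive and Lipschitz
continuous on $\bom\times[0,T]$, and so $a(u+bu_t)_x\in L^\infty((0,T);W^{1,2}_0(\Om))$. Thus (\ref{weak})
shows that $u_{ttt}\in L^\infty((0,T);L^2(\Om))$, that $u_{tt}(\cdot,0)=u_{0tt}$, and that the first equation
in (\ref{0}) holds a.e. As in (\ref{mass}), it follows that $\io u=0$. The same applies to $\wt u$.

Hence $p:=u-\wt u$ satisfies the hypotheses of Lemma~\ref{lin} with
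\[
 V:=\Big\{\vp\in W^{1,2}(\Om)\ \Big|\ \io\vp=0\Big\}\qquad\mbox{and}\qquad
 f:=\Big(\big(\gamma(\Theta)-\gamma(\wt\Theta)\big)\,(\wt u+b\wt u_t)_x\Big)_x ,
\]
and the corresponding functional has $y(0)=0$. Let $\vt:=\Theta-\wt\Theta$. Since $\gamma\in C^2$ and
$\Theta,\wt\Theta,\wt\Theta_x$ are bounded, we have
$\|\gamma(\Theta)-\gamma(\wt\Theta)\|_{1,2}\le c_1\|\vt\|_{1,2}$ and therefore $\|f\|\le c_2\|\vt\|_{1,2}$. By
(\ref{yineq}) and Young's inequality,
\[
 y'\le c_3y+2D\|\vt\|^2+2D\|\vt_x\|^2 .
\]
Since $u_{xt}$ and $\wt u_{xt}$ are bounded, $|\vt_t-D\vt_{xx}|\le c_4(|\vt|+|p_{xt}|)$. Testing by $2\vt$ and
using (\ref{equiv}), we get
\[
 \frac{d}{dt}\|\vt\|^2+2D\|\vt_x\|^2\le c_5\big(y+\|\vt\|^2\big).
\]
We add these two inequalities and conclude from Gronwall's lemma that $y+\|\vt\|^2=0$ on $[0,T]$. Thus
$\vt=0$, and $p=0$ by (\ref{equiv}) and (\ref{P}).
\qed

\section{A weighted functional. Global decay in the Galerkin systems}

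For the rest of the paper, $\delta$, $\kappa$ and $k_1$ are the numbers from Lemma~\ref{lin} for $\ua:=\min g$
and $\oa:=\max g$. All constants $c_i$ and $k_i$ are positive and depend only on the quantities listed in
Theorem~\ref{main}. In particular, they depend neither on $n$ nor on the initial data. We let $y_n$ be the
functional (\ref{y}) formed with $p=u_{nx}$ and $a=g(\Theta_n)$, and we put
\[
 E_n:=\io u_{nxx}^2+\io u_{nxxt}^2+\io u_{nxtt}^2\qquad\mbox{and}\qquad w_n:=\io\Theta_{nxx}^2 .
\]
The next lemma handles the entire nonlinear coupling. It involves no smallness assumption.

\begin{lem}\label{weight}
There are $k_2$ and $k_3$ such that for all $n\in\N$ and all data satisfying (\ref{init}), on $[0,T_n)$ we
have $\frac1{k_1}E_n\le y_n\le k_1E_n$, and $Y_n:=y_ne^{k_2w_n}$ satisfies
\begin{equation}\label{Y}
 Y_n'+\kappa Y_n\le k_3Y_n^3
\end{equation}
as well as
\begin{equation}\label{hw}
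 \|h_n\|_{1,2}\le k_3Y_n\qquad\mbox{and}\qquad w_n'+\frac{D}{\ell^2}w_n\le k_3Y_n^2 .
\end{equation}
\end{lem}

\proof
We drop the index $n$ from the unknowns and write $a:=g(\Theta)$, $p:=u_x$ and $z:=p+bp_t$. Let
$V:={\rm span}\{\sin\frac{j\pi x}{\ell}\ |\ 1\le j\le n\}$. For $\vp\in V$ we have $\vp_x\in X_n$, and testing
the first equation in (\ref{gal}) by $-\vp_x$ gives
\[
 \io(\tau p_{ttt}+\al p_{tt})\vp=-\io(az)_x\vp_x=-\io az_x\vp_x+\io(a_xz)_x\vp .
\]
So Lemma~\ref{lin} applies for every $T<T_n$ with $f:=(a_xz)_x$. In particular, $\frac1{k_1}E\le y\le k_1E$.

To estimate the right-hand side of (\ref{yineq}), we abbreviate $q:=\|\Theta_{xxx}\|$ and $H:=\|h\|_{1,2}$.
Since $\Theta_x=0$ on $\pO$ and $\io\Theta_{xx}=0$, (\ref{P}) yields
\begin{equation}\label{Th}
 \|\Theta_x\|_\infty\le\sqrt{\ell w}\qquad\mbox{and}\qquad
 \sqrt w\le\sqrt\ell\,\|\Theta_{xx}\|_\infty\le\ell q .
\end{equation}
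Both $a_x$ and $z$ vanish on $\pO$, and $a_{xx}=g'(\Theta)\Theta_{xx}+g''(\Theta)\Theta_x^2$ with $g'$ and
$g''$ bounded. Hence (\ref{P}) and (\ref{Th}) show that
\[
 \|f\|\le\|a_{xx}\|\,\|z\|_\infty+\|a_x\|_\infty\|z_x\|\le2\sqrt\ell\,\|a_{xx}\|\,\|z_x\|
 \le c_1(q+q^2)\sqrt y .
\]
By the second equation in (\ref{gal}), (\ref{Th}) and the inequality $\|P_nh\|_{1,2}\le H$,
\[
 \|a_t\|_\infty\le\max|g'|\cdot\big(D\|\Theta_{xx}\|_\infty+\|P_nh\|_\infty\big)\le c_2(q+H).
\]
Thus $y'+2\kappa y\le c_3(q+q^2+H)y$, and Young's inequality turns this into
\begin{equation}\label{A}
 y'+\kappa y\le c_4(q^2+H^2)\,y .
\end{equation}
Next we test the second equation in (\ref{gal}) by $2\Theta_{xxxx}\in X_n$. As $\Theta_x=\Theta_{xxx}=0$ on
$\pO$, we obtain $w'+2Dq^2=-2\io h_x\Theta_{xxx}$, and hence
\begin{equation}\label{B}
 w'+Dq^2\le\frac1DH^2 .
\end{equation}
With $k_2:=\frac{c_4}{D}$, the terms containing $q^2$ cancel when (\ref{A}) and (\ref{B}) are combined:
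\begin{equation}\label{C}
 Y'+\kappa Y=\big(y'+\kappa y+k_2w'y\big)e^{k_2w}\le\Big(c_4+\frac{k_2}{D}\Big)H^2\,Y .
\end{equation}
Finally, $h=bap_t^2$, so that by (\ref{P}) and (\ref{Th}),
\begin{equation}\label{H}
 H\le c_5\|a\|_{1,2}\|p_t\|_{1,2}^2\le c_6(1+\sqrt w)\,y\le c_7\,y\,e^{k_2w}=c_7Y .
\end{equation}
Now (\ref{Y}) follows from (\ref{C}) and (\ref{H}), and (\ref{hw}) from (\ref{H}), (\ref{B}) and the bound
$w\le\ell^2q^2$.
\qed

It remains to integrate (\ref{Y}). This is the only place where smallness is needed.

\begin{lem}\label{glob}
There are $\nu>0$, $\ks>0$ and $k_4$ such that if (\ref{init}) and (\ref{small}) hold, then for all $n\in\N$
we have $T_n=\infty$,
\begin{equation}\label{dec}
 E_n(t)+\|\Theta_{nxx}(\cdot,t)\|+\|h_n(\cdot,t)\|_{1,2}\le k_4e^{-\ks t}\qquad\mbox{for all } t\ge0,
\end{equation}
and
\begin{equation}\label{hint}
 \int_0^\infty\|h_n(\cdot,t)\|_\infty\,dt\le1 .
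\end{equation}
Moreover, each $\psi\in\{u_n,\,u_{nx},\,u_{nt},\,u_{nxt},\,u_{ntt},\,\Theta_n\}$ satisfies
\begin{equation}\label{bd}
 \|\psi(\cdot,t)\|_{1,2}+\|\psi_t(\cdot,t)\|\le k_4\qquad\mbox{for all } t\ge0 .
\end{equation}
\end{lem}

\proof
Let $c_1$ be such that $\|\cdot\|_\infty\le c_1\|\cdot\|_{1,2}$. We choose $\eta>0$ so small that
$k_3\eta^2\le\frac\kappa2$ and $c_1k_3\eta\le\frac\kappa2$, and we set
\[
 \nu:=\frac{\eta}{k_1}e^{-k_2M^2}\qquad\mbox{and}\qquad\ks:=\min\Big\{\frac\kappa4,\frac{D}{2\ell^2}\Big\}.
\]
By (\ref{small}) and the properties of $P_n$, we have $E_n(0)<\nu$ and $w_n(0)\le M^2$, whence
$Y_n(0)\le\eta$. Since $t\mapsto\eta e^{-\kappa t/2}$ is a supersolution of $Y'+\kappa Y=k_3Y^3$, it follows
from (\ref{Y}) that
\[
 Y_n(t)\le\eta e^{-\kappa t/2}\qquad\mbox{for all } t\in[0,T_n).
\]
As $E_n\le k_1Y_n$ and $\|h_n\|_{1,2}\le k_3Y_n$, this gives the claimed bounds for $E_n$ and $h_n$ on
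$[0,T_n)$. By (\ref{hw}) it also gives $(e^{2\ks t}w_n)'\le\frac\kappa2e^{-\kappa t/2}$, so that
$w_n\le(M^2+1)e^{-2\ks t}$. Thus (\ref{dec}) and (\ref{hint}) hold on $[0,T_n)$.

According to (\ref{mass}), the integrals of $u_n$, $u_{nt}$ and $u_{ntt}$ over $\Om$ vanish, and
$0\le\io\Theta_n\le\ell(\Ths+1)$. Hence (\ref{dec}) and (\ref{P}) bound $u_n$, $u_{nt}$ and $\Theta_n$ in
$W^{2,2}(\Om)$, and $u_{ntt}$ in $W^{1,2}(\Om)$, uniformly in $n$ and $t$. Therefore $T_n=\infty$. The
equations in (\ref{gal}) then bound $u_{nttt}$ and $\Theta_{nt}$ in $L^2(\Om)$, and (\ref{bd}) follows.
\qed

\section{The limit $n\to\infty$. Conclusion}

These bounds give uniform convergence of all the functions that enter the nonlinear terms. The remaining
properties of the temperature can then be read off from the heat kernel.

\begin{lem}\label{limit}
Let $\nu$, $\ks$ and $k_4$ be as in Lemma~\ref{glob}, and assume (\ref{init}) and (\ref{small}). Then
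(\ref{0}) has a global strong solution $(u,\Theta)$ such that $\io u=0$, $u_{tt}(\cdot,0)=u_{0tt}$ and, with
$h:=b\gamma(\Theta)u_{xt}^2$,
\begin{equation}\label{declim}
 \io u_{xx}^2+\io u_{xxt}^2+\io u_{xtt}^2+\|\Theta_{xx}\|+\|h\|_{1,2}\le k_4e^{-\ks t}
 \qquad\mbox{for all } t>0 .
\end{equation}
\end{lem}

\proof
We have $|\vp(x)-\vp(x')|\le\|\vp_x\|\,|x-x'|^{1/2}$ and $\|\vp\|_\infty^2\le c_1\|\vp\|\,\|\vp\|_{1,2}$ for
$\vp\in W^{1,2}(\Om)$. Applying the latter to $\psi(\cdot,t)-\psi(\cdot,s)$, we see that the six functions
$\psi$ in (\ref{bd}) are bounded and $\frac12$-H\"older continuous in $(x,t)$, uniformly in $n$. By the
Arzel\`a--Ascoli theorem there are $u$ and $\Theta$ such that, along a subsequence,
\[
 (u_n,u_{nx},u_{nt},u_{nxt},u_{ntt},\Theta_n)\to(u,u_x,u_t,u_{xt},u_{tt},\Theta)
 \qquad\mbox{locally uniformly in }\bom\times[0,\infty).
\]
In the same sense $h_n\to h$, where for the moment $h$ stands for $bg(\Theta)u_{xt}^2$. The initial
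conditions, the identities $u_x=u_{xt}=0$ on $\pO$ and $\io u=0$, and the bound (\ref{hint}) pass to the
limit. Weak lower semicontinuity of norms at each fixed $t$ turns (\ref{dec}) into (\ref{declim}). Thus $u$
has the regularity required in Definition~\ref{def}. Testing the first equation in (\ref{gal}) by $P_n\vp$,
integrating by parts and letting $n\to\infty$, we obtain (\ref{weak}) with $g$ in place of $\gamma$.

The Neumann heat semigroup $(e^{t\Delta})_{t\ge0}$ is contractive in $L^2(\Om)$, so we may also let
$n\to\infty$ in
\[
 \Theta_n(\cdot,t)=e^{tD\Delta}P_n\Theta_0+\int_0^te^{sD\Delta}P_nh_n(\cdot,t-s)\,ds .
\]
If $\Theta$, $\Theta_0$ and $h$ are extended to even, $2\ell$-periodic functions of $x\in\R$, the result reads
\begin{equation}\label{duh}
 \Theta(\cdot,t)=K_t*\Theta_0+\int_0^tK_s*h(\cdot,t-s)\,ds,
 \qquad\mbox{where } K_s(x):=\frac{e^{-x^2/(4Ds)}}{\sqrt{4\pi Ds}} .
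\end{equation}
Since $K_s\ge0$ and $\int_\R K_s=1$, and since $\Theta_0\ge0$ and $h\ge0$, (\ref{hint}) implies that
$0\le\Theta\le\Ths+1$. Hence $g(\Theta)=\gamma(\Theta)$ by (\ref{g}).

It remains to check the regularity of $\Theta$. The extension of $\Theta_0$ belongs to $W^{2,\infty}(\R)$,
because $\Theta_{0x}=0$ on $\pO$. The extension of $h$ is continuous, and by (\ref{declim}) it is
$\frac12$-H\"older continuous in $x$, uniformly in $t$. As $\int_\R K_s''=0$, it follows that
\[
 \|K_s''*h(\cdot,t-s)\|_\infty\le c_2\int_\R|K_s''(\xi)|\,|\xi|^{1/2}\,d\xi=c_3s^{-3/4}
 \qquad\mbox{for } 0<s<t,
\]
which is integrable at $s=0$. By dominated convergence,
\[
 \Theta_{xx}(\cdot,t)=K_t*\Theta_{0xx}+\int_0^tK_s''*h(\cdot,t-s)\,ds
\]
is therefore continuous in $\R\times(0,\infty)$, and it is bounded in $\R\times(0,T)$ for every $T>0$. Since
$\Theta$ is even about $x=0$ and about $x=\ell$, we have $\Theta_x=0$ on $\pO$ for $t>0$, and
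$\Theta_x=\int_0^x\Theta_{xx}$ has the same continuity and boundedness properties. So does $\Theta_t$, because
(\ref{duh}) implies $\Theta_t=D\Theta_{xx}+h$ in the sense of distributions. In particular, this equation
holds pointwise, and $(u,\Theta)$ is a global strong solution.
\qed

Only the large time limit of the temperature is left to be identified.

\medskip\noindent
{\sc Proof} of Theorem~\ref{main}.\quad
Existence, uniqueness and (\ref{decu}) follow from Lemma~\ref{limit} and Lemma~\ref{uniq}. Integrating the
equation for $\Theta$ shows that its spatial mean $\overline\Theta(t):=\frac1\ell\io\Theta(\cdot,t)$ satisfies
\[
 \overline\Theta(t)=\Theta_\infty-\frac1\ell\int_t^\infty\!\!\io h,\qquad\mbox{where}\qquad
 \Theta_\infty:=\frac1\ell\io\Theta_0+\frac1\ell\int_0^\infty\!\!\io h\ \ge0 .
\]
Two applications of (\ref{P}), together with (\ref{declim}), give
\[
 \|\Theta(\cdot,t)-\Theta_\infty\|_\infty
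 \le\ell^{3/2}\|\Theta_{xx}(\cdot,t)\|+\ell^{-1/2}\int_t^\infty\|h(\cdot,s)\|\,ds
 \le k_4\Big(\ell^{3/2}+\frac{1}{\ell^{1/2}\ks}\Big)e^{-\ks t},
\]
which is (\ref{decT}).

Finally, suppose that $\Theta_\infty=0$. Then $\Theta_0\equiv0$ and $u_{xt}\equiv0$. As $\io u_t=0$, we get
$u_t\equiv0$, so that $u_{0t}\equiv u_{0tt}\equiv0$ and $u(\cdot,t)=u_0$ for all $t$. Letting $t\to\infty$ in
(\ref{decu}) shows that $u_{0xx}\equiv0$, and hence $u_0\equiv0$ by (\ref{init}).
\qed

\end{document}
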